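# A short proof of the Oppenheim conjecture over function fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mohammadi proved the Oppenheim conjecture over every global function field of odd characteristic. We give a short proof of his theorem, and of the accompanying theorem on bounded orbits, in the same generality. The proof uses one minimal set and limits of polynomials in one variable. Characteristic 3 needs one additional step.

## 1. Introduction

Let $K$ be a global function field of characteristic $p\neq2$, and let $k$ be its completion at a place $\nu$. Let $\mathcal O$ be the ring of $\nu$-integers, that is, of elements of $K$ integral at every other place. The ring $\mathcal O$ is discrete in $k$, and its fraction field $K$ is dense in $k$.

**Theorem 1** (Mohammadi [10, Theorem 1.1]). *Let $F$ be a nondegenerate isotropic quadratic form on $k^m$, $m\ge3$, which is not a scalar multiple of a form with coefficients in $K$. Then for every $\varepsilon>0$ there is $v\in\mathcal O^m\setminus\{0\}$ with $|F(v)|<\varepsilon$.*

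**Theorem 2** (Mohammadi [10, Theorem 2.1]). *Let $F$ be a nondegenerate isotropic quadratic form on $k^3$. Every relatively compact orbit of $\mathrm{SO}(F)$ in $\mathrm{SL}_3(k)/\mathrm{SL}_3(\mathcal O)$ is compact.*

### Previous work

Over $\mathbb R$ these theorems are due to Margulis [9], who used a dynamical reformulation observed by Raghunathan and implicit in [3]. Dani and Margulis [4] gave an elementary treatment, and Borel and Prasad [2] proved the $S$-arithmetic version over number fields.

In positive characteristic, [10] is the only proof of the full statements known to me. It also reports a proof by Mallahi-Karai for $p>3$. Baier and Bhandari [1] obtained quantitative results for certain diagonal forms in five variables, and Han and Soffer Aranov [6] for almost every form. Measure classification theorems for semisimple groups are proved in [5] for large $p$ and in [11] for all $p$, by considerably heavier methods.

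The proof in [10] follows Margulis. It uses two nested minimal sets, a pro-$p$ argument, Chevalley's theorem, quasi-regular maps and Borel's density theorem, and it splits into three cases. In characteristic 3 it repeats the quasi-regular construction for two successively larger unipotent groups over the subfield of cubes.

### What is new

The contribution of this paper is the proof. It uses a single minimal set and none of the other tools just listed. There are three simplifications.

1. We restrict quadratic forms to a conic. The unipotent flow becomes translation of polynomials of degree at most four, and the drift is computed there rather than in the group.
2. We never prove that the minimal set has extra invariance. We use a nowhere dense set $T\subset k$ with at least two points, and test the drift on two of them. For $p\ge5$ this gives a contradiction at once.
3. For $p=3$ we subtract in advance a part of the drift that already preserves $T$. One limit then replaces the iteration over larger groups.

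The use of minimal sets and polynomial divergence is Margulis's idea. The expression $\theta+c\sigma^2$ below, the density observation in Step 1, and the use of linear algebra over the field of cubes have counterparts in [10, Lemma 4.7 and §5]. No result of [10] is assumed.

### Standard facts used

Put $G=\mathrm{SL}_3(k)$. Fix $M\in\mathrm{GL}_3(k)$, and let $X=\{gM\mathcal O^3:g\in G\}$ be the corresponding space of lattices, with the quotient topology from $G$. Apart from elementary algebra and topology, we use two facts.

**Mahler's criterion** ([8]; see [7] for general $K$). A subset of $X$ is relatively compact if and only if some neighbourhood of $0$ in $k^3$ contains no nonzero vector of any of its lattices.

**The inverse function theorem in one variable.** If $f\in k(t)$ is defined at $t_0$ and $f'(t_0)\ne0$, then $f$ maps every neighbourhood of $t_0$ onto a neighbourhood of $f(t_0)$.

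## 2. The key proposition

Let $Q(x)=x_1x_3-x_2^2$ and $H=\mathrm{SO}(Q)\subset G$. Put

$$
u(t)=\begin{pmatrix}1&2t&t^2\\0&1&t\\0&0&1\end{pmatrix},\qquad
d(r)=\begin{pmatrix}r&0&0\\0&1&0\\0&0&r^{-1}\end{pmatrix},\qquad
\gamma(s)=\begin{pmatrix}s^2\\ s\\ 1\end{pmatrix}.
$$

Then $u(t),d(r)\in H$ and $u(t)\gamma(s)=\gamma(s+t)$. Let $U=\{u(t):t\in k\}$.

For a quadratic form $q$ on $k^3$, write $\hat q(s)=q(\gamma(s))$. The linear map $q\mapsto\hat q$ is onto the polynomials of degree at most $4$, and its kernel is $kQ$.

Fix $\varepsilon>0$. Say that $q$ is *admissible* on $L\in X$ if $|q(v)|\ge\varepsilon$ for all $v\in L\setminus\{0\}$. This is a closed condition on the pair $(q,L)$. The set

$$Z=\{L\in X: Q\text{ is admissible on }L\}$$

is $H$-invariant, and it is compact by Mahler's criterion. Call $L\in Z$ *isolated* if there is a compact open subgroup $W\subset G$ such that

$$g\in W,\quad gL\in Z\quad\Longrightarrow\quad g\in H .$$

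**Proposition 3.** *Every $L\in Z$ is isolated.*

We prove this in §3 and deduce the theorems in §4. Convergence of polynomials of bounded degree means convergence of coefficients. By interpolation, this is the same as pointwise convergence.

**Lemma 4.** *Let $f_n$ be nonconstant polynomials of degree at most $D$, possibly vector-valued, which converge to a constant. After passing to a subsequence, there are $R_n\in k$ with $|R_n|\to\infty$ such that $f_n(R_nt)$ converges to a nonconstant polynomial $f(t)$. Moreover,*

$$f_n(R_nt+s)\to f(t)\qquad\text{for all }s,t\in k .$$

*Proof.* Choose $R_n$ of largest absolute value such that all coefficients of $f_n(R_nt)-f_n(0)$ have norm at most $1$. Then $|R_n|\to\infty$. By maximality, one of these coefficients has norm at least $|\varpi|^D$, where $\varpi$ is a uniformizer. So a subsequence converges to a nonconstant limit. For the last assertion, write $R_nt+s=R_n(t+s/R_n)$. ∎

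## 3. Proof of Proposition 3

If $L$ is isolated, with subgroup $W$, then every point of $WL\cap Z$ is isolated, with the same $W$. For $h\in H$, the lattice $hL$ is isolated, with subgroup $hWh^{-1}$. Hence the non-isolated points form a compact $H$-invariant set.

Suppose this set is nonempty. By Zorn's lemma it contains a minimal nonempty closed $U$-invariant subset $Y$. Define

$$
\begin{aligned}
T&=\{c\in k:\ Q+cx_3^2\text{ is admissible on every }L\in Y\},\\
\Theta&=\{\hat q:\ \det q=\det Q,\text{ and }q\text{ is admissible on some }L\in Y\}.
\end{aligned}
$$

Note that $0\in T$. Let $T^*=\{\zeta c:\ c\in T,\ \zeta\in k,\ \zeta^3=1\}$.

### Step 1. The set $T^*$ is nowhere dense.

Fix $L\in Y$. The function $-Q(x)/x_3^2$ on $\{x_3\ne0\}$ is continuous, invariant under scaling, and onto $k$. Since $KL$ is dense in $k^3$, its values at vectors of $L$ are dense in $k$. None of these values lies in $T$. As $T$ is closed, it is nowhere dense, and so is the finite union $T^*$ of its multiples.

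### Step 2. If $f_n\in\Theta$, $s_n\in k$, and $f_n(s_n+s)\to c$ for every $s\in k$, then $c\in T^*$.

If $q$ is admissible on $L$, then $q\circ u(t)$ is admissible on $u(-t)L$, and its polynomial is $\hat q(s+t)$. So $\Theta$ is invariant under translation of the variable, and we may assume $s_n=0$.

Write $f_n=\hat q_n$, with $\det q_n=\det Q$ and $q_n$ admissible on $L_n\in Y$. Since $\hat q_n\to c$, we can write $q_n=\zeta_nQ+r_n$ with $\zeta_n\in k$ and $r_n\to cx_3^2$. The equation $\det(\zeta_nQ+r_n)/\det Q=1$ is a monic cubic in $\zeta_n$ with bounded coefficients, so $\zeta_n$ is bounded.

Passing to a subsequence, we find that a form $\zeta Q+cx_3^2$ of determinant $\det Q$ is admissible on some lattice of $Y$. Its determinant is also $\zeta^3\det Q$, so $\zeta^3=1$.

This form is $U$-invariant. The lattices of $Y$ on which it is admissible therefore form a nonempty closed $U$-invariant set, which is all of $Y$ by minimality. Thus $c/\zeta\in T$.

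### Step 3. The set $T$ contains a nonzero element.

A lattice $L\in Y$ is not isolated. So there are $g_n\to1$ in $G\setminus H$ with $g_nL\in Z$. The polynomials $f_n=\widehat{Q\circ g_n}$ lie in $\Theta$ and tend to $0$.

If $f_n=0$, then $Q\circ g_n=\zeta Q$ for a cube root of unity $\zeta\neq1$. This is impossible for large $n$, so we may assume that all $f_n$ are nonzero.

If some $f_n$ is constant, it is a nonzero element of $T^*$ by Step 2. Otherwise Lemma 4 and Step 2 give a nonconstant polynomial with all its values in $T^*$. In both cases $T\neq\{0\}$.

We record a consequence of Steps 1 and 3.

> **(∗)** Let $\rho\in k(t)$, and let $\sigma$ be a polynomial of degree at most $2$ with $\sigma(0)=1$. Suppose that $\rho(t)+c\sigma(t)^2\in T^*$ for all $c\in T$ and all but finitely many $t$. Then $\rho'=0$ and $\sigma=1$.

Indeed, Step 1 and the inverse function theorem give $\rho'+2c\sigma\sigma'=0$ for each $c\in T$. Taking $c=0$ and then $c\ne0$ gives $\rho'=\sigma'=0$. Since $\deg\sigma<p$, the polynomial $\sigma$ is constant.

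### Step 4. There are $g_n\to1$ in $G$, none upper triangular, with $g_nY\cap Y\neq\emptyset$.

Fix $L\in Y$. By compactness there is a convergent sequence $L_n=u(s_n)L$ with $|s_n|$ strictly increasing to infinity. Then

$$L_{n+1}=u(t_n)L_n=g_nL_n,\qquad\text{with } |t_n|\to\infty\text{ and } g_n\to1 .$$

The matrix $\delta_n=g_n^{-1}u(t_n)$ preserves $L_n$, so its characteristic polynomial has coefficients in $\mathcal O$.

Suppose that $g_n$ is upper triangular for infinitely many $n$, and consider only these $n$. Then $\delta_n$ is upper triangular, with diagonal entries tending to $1$. Since $\mathcal O$ is discrete, $\delta_n$ is unipotent for large $n$. Its $(1,2)$ and $(2,3)$ entries are $2t_n+o(1)$ and $t_n+o(1)$, which are nonzero.

Hence $(\delta_n-1)^2$ has image $ke_1$. It maps $L_n$ into itself, so $L_n$ contains a nonzero multiple of $e_1$. This contradicts $L_n\in Z$, since $Q(e_1)=0$. Discarding finitely many $n$ proves the claim.

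For these matrices $g_n$, put

$$\theta_n(s)=Q(g_n\gamma(s)),\qquad \sigma_n(s)=(g_n)_{31}s^2+(g_n)_{32}s+(g_n)_{33}.$$

Thus $\sigma_n(s)$ is the third coordinate of $g_n\gamma(s)$, and $\theta_n\to0$, $\sigma_n\to1$.

For $c\in T$, the form $Q+cx_3^2$ is admissible on $g_nL_n\in Y$. So $(Q+cx_3^2)\circ g_n$ is admissible on $L_n$. Its determinant is $\det Q$, and hence

$$\theta_n+c\,\sigma_n^2\in\Theta\qquad\text{for all }c\in T. \tag{1}$$

If $\sigma_n$ is constant, then $(g_n)_{31}=(g_n)_{32}=0$, so $(g_n)_{21}\neq0$. The coefficient of $s^4$ in $\theta_n$ is then $-(g_n)_{21}^2\ne0$. Thus

$$\sigma_n\text{ is nonconstant, or }\deg\theta_n=4. \tag{2}$$

### Step 5. The contradiction for $p\ge5$.

By (2), Lemma 4 applies to the pairs $(\theta_n,\sigma_n)$. It gives a nonconstant pair $(\theta,\sigma)$ with $\sigma(0)=1$. By (1) and Step 2,

$$\theta(t)+c\sigma(t)^2\in T^*\qquad\text{for all }c\in T,\ t\in k.$$

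By (∗), $\sigma=1$ and $\theta'=0$. Since $\deg\theta\le4<p$, the polynomial $\theta$ is also constant. This is a contradiction.

### Step 6. The contradiction for $p=3$.

Now $T^*=T$. The argument of Step 5 leaves open the possibility $\theta(t)=at^3$. We therefore remove the harmless inseparable terms before rescaling.

Let $E=\{t^3:t\in k\}$, a closed subfield with $[k:E]=3$. Put

$$P=\{x\in k:T+x\subset T\},\qquad \Lambda=\{x\in k:Ex\subset P\}.$$

The set $P$ is an additive group, because $-x=2x$. So $\Lambda$ is an $E$-subspace of $k$ contained in $P$. Choose an $E$-subspace $\Lambda'$ with $k=\Lambda\oplus\Lambda'$. Both summands are closed, and both projections are continuous.

The polynomial $\theta_n\sigma_n$ has degree at most $6$. Write

$$\theta_n\sigma_n=\psi_n+a_ns^3+b_ns^6,$$

where $a_n,b_n\in\Lambda$ and the coefficients of $s^3$ and $s^6$ in $\psi_n$ lie in $\Lambda'$. Then $a_n,b_n\to0$ and $\psi_n\to0$.

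By (2), the pair $(\psi_n,\sigma_n)$ is nonconstant. Lemma 4 gives $R_n$ and a nonconstant limit

$$(\psi(t),\sigma(t))=\lim\,(\psi_n(R_nt),\sigma_n(R_nt)),\qquad \psi(0)=0,\quad\sigma(0)=1.$$

Since $R_n^3\in E$, the coefficients of $t^3$ and $t^6$ in $\psi$ lie in $\Lambda'$. Wherever $\sigma_n(s)\ne0$, put

$$\lambda_n(s)=\frac{a_ns^3+b_ns^6}{\sigma_n(s)^3}\in\Lambda .$$

**Claim.** *If $\sigma(t)\ne0$, then $\lambda_n(R_nt+s)-\lambda_n(R_nt)\to0$ for every $s\in k$.*

*Proof.* Write $[f]_i$ for the coefficient of degree $i$ in $f$. The sequences $R_n^i[\sigma_n]_i$ and $R_n^4[\psi_n]_4$ are bounded, and

$$[\psi_n]_4=[\theta_n]_4[\sigma_n]_0+[\theta_n]_3[\sigma_n]_1+[\theta_n]_2[\sigma_n]_2 .$$

Since $\theta_n\to0$ and $[\sigma_n]_0\to1$, it follows that $R_n[\theta_n]_4\to0$. Hence

$$R_n^3[\theta_n\sigma_n]_6=R_n[\theta_n]_4\cdot R_n^2[\sigma_n]_2\to0.$$

Taking $\Lambda$-components gives $R_n^3b_n\to0$.

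Put $S_n(t)=\sigma_n(R_nt)$ and $\tau_n=t+s/R_n$. As cubing is additive, the difference in the claim equals

$$
a_n\left[R_n\left(\frac{\tau_n}{S_n(\tau_n)}-\frac{t}{S_n(t)}\right)\right]^3
+R_n^3b_n\left[R_n\left(\frac{\tau_n^2}{S_n(\tau_n)}-\frac{t^2}{S_n(t)}\right)\right]^3 .
$$

Both brackets are bounded, because $S_n\to\sigma$, $\sigma(t)\ne0$ and $R_n(\tau_n-t)=s$. The claim follows. ∎

Fix $c\in T$ and $t$ with $\sigma(t)\neq0$. Since $\Lambda\subset P$, we have $c-\lambda_n(R_nt)\in T$ for large $n$. By (1), $\Theta$ contains the polynomial

$$
f_n=\theta_n+\bigl(c-\lambda_n(R_nt)\bigr)\sigma_n^2
=\frac{\psi_n}{\sigma_n}+\bigl(c+\lambda_n-\lambda_n(R_nt)\bigr)\sigma_n^2 .
$$

By the claim, for every $s\in k$,

$$f_n(R_nt+s)\to\frac{\psi(t)}{\sigma(t)}+c\,\sigma(t)^2.$$

Step 2 shows that this limit lies in $T$. By (∗), $\sigma=1$ and $\psi'=0$. Therefore $\psi(t)=at^3+bt^6$ with $a,b\in\Lambda'$, and $\psi(t)\in P$ for all $t$.

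The group $P$ contains $\psi(t)-\psi(-t)=2at^3$ for all $t$. So $a\in\Lambda\cap\Lambda'=\{0\}$. It then contains $\psi(t+1)-\psi(t-1)=4bt^3$ for all $t$, so $b=0$ as well. Thus $(\psi,\sigma)$ is constant, a contradiction.

This proves Proposition 3. ∎

## 4. Proof of the theorems

By Proposition 3, each $L\in Z$ has a neighbourhood in $Z$ of the form $(W\cap H)L$, with $W$ compact. Finitely many of these cover $Z$, and each lies in a single $H$-orbit. Hence

$$\text{for each }L\in Z\text{ there is a compact }C\subset H\text{ with }HL=CL. \tag{3}$$

A nondegenerate isotropic ternary form $F$ splits off a hyperbolic plane. So $F=\mu\,Q\circ M$ for some $\mu\in k^\times$ and $M\in\mathrm{GL}_3(k)$. We use this $M$ to define $X$. Multiplication by $M$ identifies $\mathrm{SL}_3(k)/\mathrm{SL}_3(\mathcal O)$ with $X$, and $\mathrm{SO}(F)$-orbits with $H$-orbits.

**Proof of Theorem 2.** Let $r\in k^\times$. Any vector $x$ with $|Q(x)|<|r|^2$ can be moved by $H$ to a vector whose coordinates all have absolute value at most $|r|$:

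- If $x_3\ne0$, then $d(x_3/r)u(-x_2/x_3)$ sends $x$ to $(Q(x)/r,0,r)$.
- If $x_3=0$, then $|x_2|<|r|$, and a diagonal element of $H$ shrinks $x_1$.

By Mahler's criterion, a relatively compact $H$-orbit therefore lies in $Z$ for some $\varepsilon>0$. It is compact by (3). ∎

**Proof of Theorem 1.** Suppose that $|F|$ is bounded away from $0$ on $\mathcal O^m\setminus\{0\}$. We show that $F$ is a multiple of a form over $K$.

*The case $m=3$.* The lattice $L=M\mathcal O^3$ lies in $Z$ for some $\varepsilon>0$. Let $\Delta$ be its stabilizer in $H$. By (3), $H=C\Delta$, and taking inverses gives $H=\Delta C^{-1}$.

A $\Delta$-invariant quadratic form $q$ is therefore bounded on $He_3$. This orbit contains $u(t)d(r^{-1})e_3=r\gamma(t)$ for all $r\ne0$ and all $t$. So $r^2\hat q(t)$ is bounded, which forces $\hat q=0$, that is, $q\in kQ$.

It follows that the line $kF$ is the solution space of the linear equations

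$$q\circ\delta=q,\qquad \delta\in M^{-1}\Delta M\subset\mathrm{SL}_3(\mathcal O).$$

These equations have coefficients in $K$, so the line is spanned by a form over $K$.

*The case $m>3$.* Call a triple $(v_1,v_2,v_3)$ of vectors in $k^m$ *good* if the ternary form $F(x_1v_1+x_2v_2+x_3v_3)$ is nondegenerate and isotropic. Good triples exist: take a basis of a hyperbolic plane and an anisotropic vector orthogonal to it.

Good triples also form an open set. Indeed, a form close to a nondegenerate form is equivalent to it, by Gram–Schmidt and the fact that elements near $1$ are squares.

We may therefore fix a good triple of vectors in $K^m$. By hypothesis $F(v_1)\ne0$, and we rescale $F$ so that $F(v_1)=1$.

Let $v\in K^m$ be close to $v_2$. The triple $(v_1,v,v_3)$ is good. Clearing denominators shows that its ternary form is bounded away from $0$ on $\mathcal O^3\setminus\{0\}$. By the case $m=3$, that form is a multiple of a form over $K$. Since $F(v_1)=1$, we get $F(v)\in K$.

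Finally, let $w\in K^m$ be arbitrary. For sufficiently small $t\in K^\times$,

$$2t^2F(w)=F(v_2+tw)+F(v_2-tw)-2F(v_2)\in K .$$

Thus $F(K^m)\subset K$, and $F$ has coefficients in $K$. ∎
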